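\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[Instability of solitary waves for the CH-KP equation]
{Transverse instability for the fast solitary waves of the Camassa--Holm--KP model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the two-dimensional Camassa--Holm equation with the KP-II sign and linear dispersion $2k>0$. Its smooth line solitary waves of small amplitude are known to be linearly stable with respect to transverse perturbations, and it has been an open question whether this persists at all amplitudes. We show that it does not. Every wave of speed $c\geq 2000k$ has a positive eigenvalue, and it is nonlinearly unstable on a suitable cylinder. As $k/c\to0$, the unstable wave numbers exhaust $(0,\infty)$. The proof treats the eigenvalue problem as a pencil $\cM w=\la(w'''-w')$, in a coordinate that depends on the wave.
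\end{abstract}

\maketitle

\section{Introduction}

The Kadomtsev--Petviashvili equations
\[
(u_t+3uu_x+u_{xxx})_x\pm u_{yy}=0
\]
describe long waves that vary slowly across their direction of motion. Each KdV soliton solves them, and the sign decides its stability. The line soliton is unstable for the minus sign (KP-I), \cite{Zak,RT}, and stable for the plus sign (KP-II), \cite{MT,Miz}. This paper concerns the analogous extension of the Camassa--Holm equation \cite{CH},
\begin{equation}\label{chkp}
(u_t-u_{txx}+2ku_x+3uu_x-2u_xu_{xx}-uu_{xxx})_x+u_{yy}=0,\qquad k>0,
\end{equation}
which carries the KP-II sign. We call it the CH-KP equation. It was derived as a shallow water model by Gui, Liu, Luo and Yin, \cite{GLLY}, who also studied its Cauchy problem. For each $c>2k$, it has a smooth line solitary wave of speed $c$ and height $c-2k$. These waves resemble KdV solitons when $c$ is close to $2k$, and peakons when $k/c$ is small.

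Constantin and Strauss, \cite{CS}, proved that all of these waves are orbitally stable in one dimension; see \cite{CLLW} for their asymptotic stability. With the opposite sign of $u_{yy}$, they are transversely unstable, as shown by Chen and Jin, \cite{CJ}. The closest work to ours is that of Geyer, Liu and Pelinovsky, \cite{GLP}, which treats \eqref{chkp} itself\footnote{They work with $k+u(t,x-kt,y)$, so their speed is our $c+k$.}. It contains two results. First, at every amplitude, long transverse perturbations split the double zero eigenvalue into a pair of stable resonances. Second, waves of small amplitude are linearly stable at all transverse wave numbers. Both results agree with the KP-II picture, and they leave open whether waves of arbitrary amplitude are transversely stable. The later work that we know of on the transverse spectrum in this class of models, such as \cite{CFWX,LHC}, concerns small periodic waves.

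We answer this question in the negative. Theorem \ref{thm1} shows that every wave with $c\ge2000k$ has a positive eigenvalue. It also shows that, for small $\eps=2k/c$, the unstable transverse wave numbers include a range extending from order $\sqrt{c/\log(1/\eps)}$ to order $\sqrt c\,\eps^{-3/2}$. Theorem \ref{thm2} converts this into nonlinear instability. Long-wave instabilities with the KP-II sign have been found for some generalized KP equations, \cite{KTN}. The present one is of a different kind, since by \cite{GLP} it does not bifurcate from the translation eigenvalue.

Our approach has points in common with the paper of Hakkaev, Stanislavova and Stefanov, \cite{HSS}, on the Ostrovsky and short pulse models. Following \cite{GHJ}, they replace $x$ by a variable $s$ with $dx/ds=1-\phi/c$, where $\phi$ is the wave. They write the linearized problem as a pencil $Lu=\mu u'$, split it by parity, and reduce stability to the sign of one quantity. That quantity is evaluated from an odd and an even solution of $Lf=0$. We use the same variable and a similar reduction for a pencil of fourth order. Both parity blocks of this pencil have infinitely many negative directions, so the sign has to be supplied by an Evans function, as in \cite{PW}. The new point is that the stationary problem becomes a cyclic system with positive coefficients. This allows us to determine the sign by elementary inequalities, without numerical computation.

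\subsection{Profile equation and the linearized problem}

\subsubsection{The profile}
Write $u=c\,\tilde u(ct,x,\sqrt c\,y)$. Then $\tilde u$ solves \eqref{chkp} with $2k$ replaced by $\eps$, and the wave has speed one. Growth rates are divided by $c$ and transverse wave numbers by $\sqrt c$. We use these variables from now on, and we set
\[
\eps=\frac{2k}{c}\in(0,1),\qquad a=1-\eps,\qquad p=\sqrt a .
\]
In the frame moving with the wave, \eqref{chkp} reads
\begin{equation}\label{moving}
\Big((1-\p_x^2)u_t+\big(u_{xx}-au+\tfrac32u^2-uu_{xx}-\tfrac12u_x^2\big)_x\Big)_x+u_{yy}=0 .
\end{equation}
The solitary wave $\phi(x)$ is the even, positive, decaying solution of
\begin{equation}\label{profile}
\psi\,(\phi')^2=\phi^2(a-\phi),\qquad \psi:=1-\phi .
\end{equation}

\subsubsection{The linearized problem}
Put $u=\phi+v$ in \eqref{moving} and keep the linear terms. This gives
\[
\big((1-\p_x^2)v_t-\p_xLv\big)_x+v_{yy}=0,
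\]
where
\begin{equation}\label{L}
L=-\p_x\psi\,\p_x+q,\qquad q=a-3\phi+\phi''.
\end{equation}
Let $v=e^{\la t+i\eta y}w'(x)$ with $w$ decaying, and integrate once. We obtain
\begin{equation}\label{pencil}
\cM w:=-(Lw')'-\eta^2w=\la(w'''-w').
\end{equation}

\subsubsection{Definition of spectral instability and plan of the paper}
\begin{definition}
The wave $\phi$ is spectrally unstable at the wave number $\eta\neq0$ if \eqref{pencil} has a nontrivial solution $w\in H^4(\R)$ for some $\la$ with $\Re\la>0$.
\end{definition}

In Section \ref{sec2} we parametrize the waves and collect what is needed about $L$. Section \ref{sec3} gives a sufficient condition for a pencil of the form \eqref{pencil} to have a positive eigenvalue. We verify this condition for fast waves in Section \ref{sec4}. Section \ref{sec5} is devoted to nonlinear instability.

\section{Construction of the solitary waves and the spectral properties of the operator $L$}\label{sec2}

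\subsection{The waves}
Introduce $\theta$ by $dx/d\theta=2\psi/p$, with $\theta=0$ at $x=0$. Up to a constant factor, this is the variable of \cite{HSS}. With $r=\eps\sinh^2\theta$, we have the classical parametrization (see \cite{Par})
\begin{equation}\label{param}
\phi=\frac a{1+r},\qquad \psi=\frac{\eps\cosh^2\theta}{1+r},\qquad h:=-\phi'=p\,\phi\tanh\theta .
\end{equation}
Substitution shows that \eqref{param} solves \eqref{profile}. The map $x\mapsto\theta$ is an odd diffeomorphism of $\R$. Moreover, $\phi(x)e^{px}$ has a positive limit as $x\to+\infty$.

\subsection{The solutions of $Lf=0$}
By translation invariance, the odd function $h$ satisfies $Lh=0$. To construct an even solution, define
\begin{equation}\label{JK}
\begin{aligned}
J&=2(\theta-\coth\theta)+\eps(\theta+\sinh\theta\cosh\theta),\\
K&=2\eps\int_0^\theta\cosh^2\theta'\,(1+\eps\sinh^2\theta')\,d\theta',\qquad \Gamma=J+K .
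\end{aligned}
\end{equation}
Then $J_\theta=2(1+r)\coth^2\theta$ and $K_\theta=rJ_\theta$, so that
\[
\Gamma_\theta=2(1+r)^2\coth^2\theta,\qquad \Gamma_x=\frac{p^7}{\psi h^2}.
\]
The function $\Gamma$ is odd and has a simple pole at the origin. Therefore
\begin{equation}\label{second}
\tilde h:=p^{-7}h\,\Gamma
\end{equation}
is smooth and even, and it satisfies
\begin{equation}\label{wronsk}
L\tilde h=0,\qquad \psi(h\tilde h'-h'\tilde h)=1,\qquad |\tilde h|+|\tilde h'|\le Ce^{p|x|}.
\end{equation}
At a fixed $x>0$, the term $2\theta$ in $J$ is of size $\log(1/\eps)$. This large term is the source of the instability.

\subsection{One-dimensional perturbations}
The next lemma is known. It is needed only in Section \ref{sec5}.

\begin{lemma}\label{lem1d}
If $\Re\la>0$ and $v\in H^3(\R)$ solves $\la(1-\p_x^2)v=\p_xLv$, then $v=0$.
\end{lemma}

\begin{proof}
The essential spectrum of $L$ is $[a,\infty)$. Since $h$ has exactly one zero, $L$ has exactly one negative eigenvalue, and its kernel is spanned by $h$. Let $m=\phi-\phi''$, and let $\phi_c$ be the wave of speed $c$ at fixed $k$. Differentiating the profile equation in $c$ gives $L\p_c\phi_c=-m$ at $c=1$. By \cite{CS}, $\frac d{dc}\|\phi_c\|_{H^1}^2>0$, and hence $(L^{-1}m,m)<0$. For an operator with this spectrum and a vector $m\perp\ker L$, the last inequality implies $L\ge0$ on $m^\perp$; see \cite[Lemma 1]{HSS}.

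Pairing the equation with $\phi$ gives $v\perp m$. Pairing it with $(1-\p_x^2)^{-1}Lv$ and taking real parts gives $(Lv,v)=0$. Thus $v$ minimizes the form of $L$ on $m^\perp$, and $Lv=\alpha m$ for some constant $\alpha$. The equation now says that $\la v=\alpha\phi'$. It follows that $Lv=0$, then $\alpha=0$, and finally $v=0$.
\end{proof}

\section{Sufficient condition for a positive eigenvalue of a reversible pencil}\label{sec3}

The result of this section does not use the particular form of the coefficients. It is a parity argument for the Evans function, of the type used in \cite{PW}. Because $\eta\ne0$, the sign can be read off at $\la=0$ itself.

\begin{proposition}\label{prop}
Let $a>0$ and $\eta\ne0$. Let $\psi>0$ and $q$ be smooth, real, even functions, such that $\psi-1$ and $q-a$ decay exponentially with all their derivatives. Put $L=-\p_x\psi\p_x+q$. The solutions of $\cM w=0$ that tend to zero at $+\infty$ form a one-dimensional space. Let $w$ be a real solution spanning it, and assume that
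\begin{equation}\label{Delta}
\Delta:=\psi(0)w'(0)w''(0)-w(0)\,(Lw')(0)>0 .
\end{equation}
Then, for some $\la>0$, problem \eqref{pencil} has a nontrivial real solution that decays exponentially at both ends, with all its derivatives.
\end{proposition}

\begin{proof}
For $0\le\tau\le1$, replace $\psi$ by $1+\tau(\psi-1)$ and $q$ by $a+\tau(q-a)$. We keep the same letters for the new coefficients. For every $\tau$, the characteristic polynomial of \eqref{pencil} at infinity is
\[
P(\zeta)=\zeta^4-a\zeta^2-\eta^2+\la(\zeta-\zeta^3).
\]
At $\la=0$, its roots are simple and of the form $\pm\nu_0$, $\pm i\kappa_0$, with $\nu_0,\kappa_0>0$. The first claim then follows from Levinson's theorem, \cite[Chapter 3]{CL}. The imaginary roots move with velocity
\[
\frac{d\zeta}{d\la}\Big|_{\la=0}=\frac{1+\kappa_0^2}{4\kappa_0^2+2a}>0 .
\]
For $\la>0$ there are no imaginary roots, since $\Im P(i\kappa)=\la\kappa(1+\kappa^2)$ and $P(0)\ne0$. So, for each $\la\geq0$, there is exactly one root $-\nu(\la)$ in the open left half-plane. It is real and simple, and $P'(-\nu)<0$. If $\la>0$, the other three roots lie in the open right half-plane.

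Since $-\nu$ is the root of smallest real part, the Volterra integral equation from $+\infty$ produces a real solution $w=w_{\la,\tau}$ of \eqref{pencil} with $e^{\nu x}w^{(j)}(x)\to(-\nu)^j$, $0\le j\le 3$. This solution and its derivatives depend continuously on $(\la,\tau)\in[0,\infty)\times[0,1]$. The coefficients are even, so $g(x)=w(-x)$ solves \eqref{pencil} with $\la$ replaced by $-\la$. For any solution $f$ of \eqref{pencil}, differentiation shows that
\[
[f,g]:=fLg'-gLf'-\psi(g'f''-f'g'')+\la(fg-gf''+g'f'-g''f)
\]
is independent of $x$. Define $D(\la,\tau)=[w,g]$. Evaluation at $x=0$ gives
\begin{equation}\label{Evans}
D(\la,\tau)=\Big(2\psi w'w''-2w\,Lw'+\la\big(w^2-2ww''-(w')^2\big)\Big)\Big|_{x=0}.
\end{equation}
In particular, $D(0,1)>0$ by \eqref{Delta}, and $D(\la,0)=P'(-\nu)<0$.

Suppose that $\la>0$. The solutions of \eqref{pencil} that decay at $-\infty$ form a space of dimension three, and they decay exponentially with all derivatives. The functional $f\mapsto[f,g]$ vanishes on this space, because $g$ decays at $-\infty$. It does not vanish identically, because $\psi>0$ and $g\not\equiv0$. Its kernel is therefore exactly this space. Hence $D(\la,\tau)=0$ implies that $w$ decays at both ends.

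In that case, multiply \eqref{pencil} by $v=w'$ and integrate. We get
\begin{equation}\label{energy}
\la\int\big(v^2+(v')^2\big)\,dx=\frac12\int\big(\psi'(v')^2+q'v^2\big)\,dx .
\end{equation}
Thus $\la\le\la_1$, where $\la_1$ does not depend on $\tau$. For $\la>\la_1$, the function $D(\la,\cdot)$ has no zero on $[0,1]$, and so $D(\la,1)<0$. Since $D(0,1)>0$, the function $D(\cdot,1)$ has a positive zero.
\end{proof}

\section{Spectral instability for the fast solitary waves}\label{sec4}

We can now state the main result.

\begin{theorem}\label{thm1}
There is an absolute constant $C_0$ with the following property. Let $0<\eps\le10^{-3}$, that is, $c\ge2000k$. Assume that either
\begin{equation}\label{casea}
\eta^2=12(1-\eps)^2
\end{equation}
or
\begin{equation}\label{caseb}
\frac{C_0}{\log(1/\eps)}\le\eta^2\le\frac1{C_0\,\eps^{3}} .
\end{equation}
Then \eqref{pencil} has an eigenvalue $\la>0$, with a smooth, exponentially decaying eigenfunction. In particular, every wave with $c\ge2000k$ is spectrally unstable.
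\end{theorem}

\noindent{\bf Note:} We have $P(-p)=-\la p\eps-\eta^2<0$, so the eigenfunction decays faster than $e^{-px}$ at $+\infty$. Therefore the instability is also present in the spaces with weight $e^{\alpha x}$, $0<\alpha\le p$, which are the usual setting for stability results of KP-II type.

By Proposition \ref{prop}, it is enough to prove that $\Delta>0$. This occupies the rest of the section.

\subsection{Proof of Theorem \ref{thm1}: preliminaries}
We rewrite $\cM w=0$ on the half-line $x>0$. Introduce
\[
\xi=\log(1+r)=\log\frac a\phi,\qquad z=1-e^{-\xi}=\frac r{1+r},\qquad
\omega=\coth\theta=\sqrt{1+\frac\eps r}.
\]
From \eqref{param} and \eqref{JK},
\begin{equation}\label{diffs}
p\,dx=\omega\,d\xi,\qquad h\,dx=a\,dz,\qquad
d\Gamma=\frac{\omega e^{2\xi}}z\,d\xi,\qquad dK=z\,d\Gamma .
\end{equation}
Define $\rho>0$ and $\gamma>1$ by
\[
\rho=\frac{\eta^2}{a^2}=\gamma^2(\gamma^2-1),
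\]
so that $\nu_0=p\gamma$. For the decaying solution $w$, put $U(x)=\int_x^\infty w$ and $v=-w'$. The equation $\cM w=0$ becomes
\begin{equation}\label{Lv}
Lv=-\eta^2U .
\end{equation}
Since $Lh=0$, we have $hLv=-\big(\psi h^2(v/h)_x\big)_x$. We therefore set
\[
y_1=U,\qquad y_2=\frac wp,\qquad y_3=\frac{p\,v}h,\qquad y_4=-\frac{\psi h^2}{a^3}\Big(\frac vh\Big)_x .
\]
By \eqref{diffs}, these functions satisfy
\begin{equation}\label{system}
\frac{dy_1}{d\xi}=-\omega y_2,\quad
\frac{dy_2}{d\xi}=-e^{-\xi}y_3,\quad
\frac{dy_3}{d\xi}=-\frac{\omega e^{2\xi}}z\,y_4,\quad
\frac{dy_4}{d\xi}=-\rho e^{-\xi}y_1 .
\end{equation}
Conversely, if $(y_j)$ solves \eqref{system}, then $w=py_2$ solves $\cM w=0$ on $x>0$.

\begin{lemma}\label{lempos}
We can normalize $w$ so that $y_1(0)=1$. Then all the $y_j$ are positive on $(0,\infty)$ and tend to zero at infinity, and $e^{\gamma\xi}y_1$ is nonincreasing.
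\end{lemma}

\begin{proof}
Let $\zeta=e^{-\xi}$. We have $\omega^2=(1-a\zeta)/(1-\zeta)$, and so
\[
\log\omega=\frac12\sum_{n\ge1}\frac{1-a^n}n\,\zeta^n .
\]
Hence $\omega$ and $\omega/z$ are analytic in $|\zeta|<1$, with constant term $1$ and nonnegative Taylor coefficients. Look for a solution of \eqref{system} in the form
\[
y_1=\zeta^\gamma f_1,\quad y_2=\gamma\zeta^\gamma f_2,\quad
y_3=\gamma^2\zeta^{\gamma-1}f_3,\quad y_4=\gamma^2(\gamma-1)\zeta^{\gamma+1}f_4,
\]
where $f_j=\sum_{n\geq0} f_{j,n}\zeta^n$ and $f_{j,0}=1$. The equations hold at order $n=0$ by the choice of $\gamma$. At order $n\ge1$, they are
\begin{align*}
(\gamma+n)f_{1,n}&=\gamma f_{2,n}+b_n, & (\gamma+n)f_{2,n}&=\gamma f_{3,n},\\
(\gamma-1+n)f_{3,n}&=(\gamma-1)f_{4,n}+b_n', & (\gamma+1+n)f_{4,n}&=(\gamma+1)f_{1,n}.
\end{align*}
Here $b_n$ and $b_n'$ are combinations of the earlier $f_{j,i}$ with nonnegative weights. Eliminating around the cycle gives $f_{1,n}=\vartheta_nf_{1,n}+b_n''$, where $0<\vartheta_n<1$ and $b_n''$ is another such combination. By induction, all coefficients are uniquely determined and nonnegative.

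The system for $(f_j)$ has a singularity of the first kind at $\zeta=0$ and no other singularity in the unit disc. So the series converge for $|\zeta|<1$, \cite[Chapter 4]{CL}. The resulting function $py_2$ tends to zero at $+\infty$, and it is therefore a nonzero multiple of $w$. Finally, $f_1$ is positive and nonincreasing in $\xi$, and it has a finite limit as $\xi\to0$ because $U$ is smooth at $x=0$.
\end{proof}

We use this normalization below, together with the notation
\[
\av F=\int_0^\infty Fy_1e^{-\xi}\,d\xi=\int_0^1Fy_1\,dz,\qquad \ell=\av1 .
\]
By Lemma \ref{lempos}, $0<y_1\le1$ and $0<\ell<1$.

We shall need three identities. Integrate each equation of \eqref{system} from infinity and apply Tonelli's theorem. This gives, first,
\begin{equation}\label{id0}
y_2(0)=\int_0^\infty e^{-\xi}y_3\,d\xi=\int_0^\infty z\,y_4\,d\Gamma=\rho\av K .
\end{equation}
Next, for $j=0,1$, let
\begin{equation}\label{T}
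X_j=\int_0^\xi z^j\omega\,d\xi',\qquad Z_j=\int_0^\xi X_je^{-\xi'}d\xi',\qquad T_j=\int_0^\xi Z_j\,d\Gamma .
\end{equation}
In the same way,
\[
\int_0^\infty z^j\omega y_2\,d\xi=\int_0^\infty X_je^{-\xi}y_3\,d\xi=\int_0^\infty Z_jy_4\,d\Gamma=\rho\av{T_j}.
\]
The left side equals $y_1(0)$ for $j=0$, and $\int_0^1y_1\,dz$ for $j=1$. Thus
\begin{equation}\label{id1}
\rho\av{T_0}=1,\qquad \rho\av{T_1}=\ell .
\end{equation}

\subsection{Computing $\Delta$}
By \eqref{Lv},
\[
\Delta=\psi(0)v(0)v'(0)-\eta^2w(0)U(0).
\]
Multiply \eqref{Lv} by $h$ and by $\tilde h$, and integrate over $x>0$. There are no boundary terms at infinity, because $\nu_0>p$. Since $h(0)=\tilde h'(0)=0$, we find
\[
\eta^2\int_0^\infty hU\,dx=\psi(0)h'(0)v(0),\qquad
\eta^2\int_0^\infty\tilde hU\,dx=-\psi(0)\tilde h(0)v'(0).
\]
By \eqref{wronsk}, $\psi(0)h'(0)\tilde h(0)=-1$. Multiplying the two identities, and using \eqref{second} and \eqref{diffs}, we get
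\[
\psi(0)v(0)v'(0)=\eta^4\int_0^\infty hU\,dx\int_0^\infty\tilde hU\,dx=p^5\rho^2\,\ell\,\av\Gamma .
\]
On the other hand, \eqref{id0} gives $\eta^2w(0)U(0)=p^5\rho^2\av K$. As $\Gamma=J+K$, we arrive at the exact formula
\begin{equation}\label{formula}
\Delta=p^5\rho^2\big(\ell\av J-(1-\ell)\av K\big).
\end{equation}

We now bound $\av J$ from below in terms of $\ell$ alone. We have $e^{2\theta}\ge4\sinh^2\theta$, $r\ge z$ and $\omega\le1+\sqrt{\eps/z}$. Hence
\[
J\ge F(z):=\log\frac{4z}\eps-2-2\sqrt{\frac\eps z}.
\]
The function $F$ is increasing, $0\le y_1\le1$, and $\int_0^1y_1\,dz=\ell$. Therefore
\[
\av F-\int_0^\ell F\,dz=\int_0^1\big(F(z)-F(\ell)\big)\big(y_1-\mathbf 1_{[0,\ell]}\big)\,dz\ge0 .
\]
Computing $\int_0^\ell F\,dz$, we obtain
\[
\av J\ge\ell\,\Lambda(\ell/\eps),\qquad \Lambda(s):=\log(4s)-3-\frac4{\sqrt s}.
\]
Note that $\Lambda$ is increasing. In view of \eqref{formula}, it remains to prove that
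\begin{equation}\label{goal}
\ell^2\Lambda(\ell/\eps)>(1-\ell)\av K .
\end{equation}

\subsection{Proof of Theorem \ref{thm1}: the wave numbers with $\rho\le12$}
In this range, $1<\gamma\le2$. Let
\[
\delta=\int_0^\infty(\omega-1)\,d\xi=\int_0^\infty(\omega-1)\,\frac{dr}{1+r},
\]
which increases with $\eps$. Use $\omega-1\le\sqrt{\eps/r}$ for $r\le\eps/4$, and $\omega-1\le\eps/(2r)$ for $r\geq\eps/4$. This yields $\delta\le\eps+\frac\eps2\log(1+4/\eps)$, and so
\[
\delta<0.006\qquad\text{for }\eps\le10^{-3}.
\]

Let $G$ be increasing, with $G(0)=0$. Since $e^{\gamma\xi}y_1$ is nonincreasing, Chebyshev's inequality for the probability measure $(\gamma+1)e^{-(\gamma+1)\xi}d\xi$ gives
\[
\av G\le\ell\int_0^\infty G\,(\gamma+1)e^{-(\gamma+1)\xi}\,d\xi=\ell\int_0^\infty e^{-(\gamma+1)\xi}\,dG .
\]
For $G=K$, this is
\begin{equation}\label{Kbound}
\av K\le\ell\int_0^\infty\omega e^{-(\gamma-1)\xi}\,d\xi\le\ell\Big(\frac1{\gamma-1}+\delta\Big)\le\frac{(1+\delta)\,\ell}{\gamma-1}.
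\end{equation}
Next take $G=T_0$. Since $X_0\le\xi+\delta$, we have $Z_0\le z\big(1-\frac\xi{e^\xi-1}+\delta\big)$. Then \eqref{id1} gives
\begin{equation}\label{lbound}
1\le\rho\,\ell\int_0^\infty\omega\Big(1-\frac\xi{e^\xi-1}+\delta\Big)e^{-(\gamma-1)\xi}\,d\xi .
\end{equation}

Assume \eqref{casea}, which means $\rho=12$ and $\gamma=2$. Recall that
\[
\int_0^\infty\frac{\xi e^{-\xi}}{e^\xi-1}\,d\xi=\frac{\pi^2}6-1 .
\]
The integral in \eqref{lbound} is thus at most $2-\pi^2/6+\delta+\delta(1+\delta)<0.368$. It follows that $\ell>0.226$, and that $\Lambda(\ell/\eps)>\Lambda(226)>3.54$. Consequently,
\[
\ell\,\Lambda(\ell/\eps)>0.8>0.774\cdot1.006>(1-\ell)(1+\delta).
\]
Together with \eqref{Kbound}, this proves \eqref{goal} in the case \eqref{casea}.

Now let $\rho\le12$ be arbitrary. Then $\rho\le12(\gamma-1)$, and the integral in \eqref{lbound} is at most $(1+\delta)^2/(\gamma-1)$. From \eqref{lbound} and \eqref{Kbound},
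\[
\ell\ge\frac1{13},\qquad \av K\le\frac{13\,\ell}\rho .
\]
For $\eps\le10^{-3}$, we have $\Lambda\big(1/(13\eps)\big)\ge\log(1/\eps)-4.7\ge0.3\log(1/\eps)$. So \eqref{goal} holds whenever $\rho\log(1/\eps)\ge600$. As $\rho\ge\eta^2$, this follows from \eqref{caseb} if $C_0\ge600$.

\subsection{Proof of Theorem \ref{thm1}: the wave numbers with $\rho\ge12$}
Here $C$ denotes absolute constants. In the variable $r$,
\[
d\xi=\frac{dr}{1+r},\quad dK=\omega(1+r)\,dr,\quad d\Gamma=\omega\,\frac{(1+r)^2}r\,dr,\quad 1\le\omega\le1+\sqrt{\frac\eps r}.
\]
We claim that
\begin{equation}\label{kernels}
K\le C\big(\sqrt{\eps r}+r+r^2\big),\quad T_0\le C(\eps r+r^2),\quad \min(r^2,r^3)\le CT_1 .
\end{equation}
The first bound follows by integrating $dK$. For the second, note that $X_0\le r+2\sqrt{\eps r}$ and $Z_0\le rX_0$, and also that $Z_0\le1+\delta$. Using the former bounds for $r\le1$ and the latter for $r\ge1$, we get $dT_0/dr\le C(\eps+r)$. For the third, use $\omega\ge1$ in \eqref{T}. For $r\le1$, this gives $X_1\ge r^2/C$, then $Z_1\ge r^3/C$, and then $T_1\ge r^3/C$. For $r\ge1$, it gives $Z_1\ge1/C$, and hence $T_1\ge r^2/C$.

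Let $R=\rho^{-1/3}<1$. Since $\rho\le2\eta^2$, assumption \eqref{caseb} implies
\begin{equation}\label{Reps}
R/\eps\ge(C_0/2)^{1/3}\ge1 .
\end{equation}
For all $r>0$, we have $r^2\le R^2+R^{-1}\min(r^2,r^3)$. By \eqref{kernels} and \eqref{id1},
\[
\av{r^2}\le R^2\ell+\frac{C\ell}{R\rho}\le CR^2\ell .
\]
H\"older's inequality then yields $\av r\le CR\ell$ and $\av{\sqrt r}\le C\sqrt R\,\ell$. Insert these bounds in \eqref{kernels} and use $\eps\le R$. We obtain
\[
\av K\le CR\,\ell,\qquad R^3=\av{T_0}\le CR^2\ell .
\]
Thus $\ell\ge R/C$ and $\av K\le C\ell^2$. Inequality \eqref{goal} therefore holds as soon as $R/\eps$ exceeds an absolute constant. By \eqref{Reps}, this is the case if $C_0$ is large enough. The proof of Theorem \ref{thm1} is complete. \qed

\medskip
\noindent{\bf Note:} The constant $2000$ is not claimed to be optimal. We do not locate the speed at which stability is first lost, nor do we decide whether non-real unstable eigenvalues occur.

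\section{Nonlinear instability on a cylinder}\label{sec5}

Fix $\eta_0>0$ and let $\Omega=\R\times\big(\R/(2\pi/\eta_0)\mathbb Z\big)$. Let $Y^s$ be the Hilbert space with norm
\[
\|u\|_{Y^s}^2=\|u\|_{H^s(\Omega)}^2+\|u_x\|_{H^s(\Omega)}^2 .
\]
Equation \eqref{moving} can be written as
\begin{equation}\label{evol}
u_t=u_x+\cS u+\cQ(u,u),
\end{equation}
where
\begin{align*}
\cS&=-(1-\p_x^2)^{-1}\big(\eps\p_x+\p_x^{-1}\p_y^2\big),\\
\cQ(f,g)&=-\tfrac12(fg)_x-\p_x(1-\p_x^2)^{-1}\big(fg+\tfrac12f_xg_x\big).
\end{align*}
The Fourier multiplier $\cS$ is skew-adjoint on every $Y^s$. We understand \eqref{evol} in Duhamel form with respect to the unitary group $e^{t\cS}$.

\begin{theorem}\label{thm2}
Assume that $\phi$ is spectrally unstable at a nonzero integer multiple of $\eta_0$, and let $s\ge3$ be an integer. There exist $\kappa,C>0$ such that, for every sufficiently small $\mu>0$, equation \eqref{evol} has a solution $u\in L^\infty(0,T;Y^s)\cap C([0,T];Y^0)$, with $T\le C|\log\mu|$, which satisfies
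\[
\|u(0)-\phi\|_{Y^s}\le C\mu,\qquad
\inf_{x_0\in\R}\|u(T)-\phi(\cdot-x_0)\|_{L^2(\Omega)}\ge\kappa .
\]
\end{theorem}

\begin{corollary}
For each $c\ge2000k$, the solitary wave of \eqref{chkp} is orbitally unstable for some transverse period. For any given $k>0$ and any given transverse period, all sufficiently fast solitary waves are orbitally unstable.
\end{corollary}

The first statement follows from \eqref{casea}. For the second, note that $\eta_0$ is proportional to $c^{-1/2}$ after rescaling. For large $c$, the range \eqref{caseb} thus contains a multiple of $\eta_0$.

The proof of Theorem \ref{thm2} uses Grenier's method, \cite{Gre}, which was adapted to transverse problems in \cite{RT}, and to the equation with the KP-I sign in \cite{CJ}. The energy has no useful sign in our case, so we obtain the linear bounds by a compactness argument.

\subsection{Proof of Theorem \ref{thm2}: the linear flow}
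Let $\cS_\eta$ be the operator $\cS$ with $\p_y^2$ replaced by $-\eta^2$. On the mode $e^{i\eta y}$, the linearization of \eqref{evol} at $\phi$ is
\[
\cA_\eta=\psi\p_x+\cS_\eta+\cK,\qquad
\cK v=(1-\p_x^2)^{-1}\Big(\big((\phi''-2\phi)v\big)_x-\phi'v\Big).
\]
For $n\ge1$, the operator $\cK$ is bounded from $H^{n-1}(\R)$ to $H^n(\R)$, and it is compact on $H^1(\R)$. The operator $\p_x\cS_\eta$ is bounded on each $H^{n-1}(\R)$.

\begin{lemma}\label{lemgroup}
For $\eta\in\R$ and $n\ge1$, the operator $\cA_\eta$ generates a $C_0$ group on $H^n(\R)$. Let $\sigma(\eta)$ be its growth bound on $H^1(\R)$ for $t\geq0$. Then:
\begin{enumerate}
\item[(i)] $\sup_\eta\sigma(\eta)<\infty$.
\item[(ii)] If $\sigma(\eta)>0$, then $\cA_\eta$ has an eigenvalue with real part $\sigma(\eta)$, whose eigenfunction lies in every $H^n(\R)$.
\item[(iii)] If $\sigma'>\max(\sigma(\eta),0)$, then $\|e^{t\cA_\eta}\|_{H^n\to H^n}\le C_{n,\eta,\sigma'}\,e^{\sigma't}$ for $t\ge0$.
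\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi$ be the Fourier projection on the frequencies in $[-1,1]$. The transport operator $\psi\p_x$ generates a group on $H^n$, and so does its bounded perturbation $(1-\Pi)\psi\p_x(1-\Pi)$. Adding $\Pi\cS_\eta$, which is skew-adjoint and acts on the complementary summand, preserves this property. The resulting operator differs from $\cA_\eta$ by a bounded one. This proves the first statement.

As in \eqref{energy}, we have
\[
\Re(\cA_\eta v,v)_{H^1}=\frac12\int\big(\psi'|v'|^2+q'|v|^2\big)\,dx ,
\]
which gives (i).

For (ii) and (iii), we use the equivalent norms
\[
\|v\|_n^2=\int\big(|v|^2+\psi^{2n-1}|\p_x^nv|^2\big)\,dx .
\]
When $n=1$, the transport term contributes nothing to the second integral, and
\[
\Re(\cA_\eta v,v)_1=\frac12\int\phi'|v|^2\,dx-\Re\int\phi\,(\p_x\cS_\eta v)\,\overline{v'}\,dx+\Re(\cK v,v)_1 .
\]
The right side is the quadratic form of a compact self-adjoint operator $\mathcal B$ on $H^1$. So $\cA_\eta-\mathcal B$ generates a group of isometries. A compact perturbation of a generator does not change the essential growth bound, \cite[Proposition IV.2.12]{EN}. Hence that bound is at most zero for $\cA_\eta$. A growth bound that exceeds the essential one is the real part of an eigenvalue, \cite[Corollary IV.2.11]{EN}. The corresponding eigenfunction satisfies
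\[
(\psi v')'=\la v'-\p_x\cS_\eta v-\p_x\cK v ,
\]
so $v\in H^n$ implies $v\in H^{n+1}$. This proves (ii).

Finally, let $v_t=\cA_\eta v$ and $f=\p_x^nv$, with $n\ge2$. Then $f_t=\psi f_x+n\psi'f+g$, where $\|g\|_{L^2}\le C\|v\|_{H^{n-1}}$. The first two terms on the right conserve $\int\psi^{2n-1}|f|^2dx$. It follows that $\frac d{dt}\|v\|_n\le C\|v\|_{H^{n-1}}$, and (iii) is obtained by induction on $n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}: the nonlinear estimates}
For $s\ge3$, the space $H^s(\Omega)$ is an algebra, and the standard commutator estimate gives $|(fg_x,g)_{H^s}|\le C\|f\|_{H^s}\|g\|_{H^s}^2$. Also, $\p_x(1-\p_x^2)^{-1}$ maps $H^s(\Omega)$ into $Y^s$. Applying these facts to $g$ and to $g_x$, we obtain
\begin{equation}\label{Qest}
\begin{aligned}
|(\cQ(f,g),g)_{Y^s}|&\le C\|f\|_{Y^{s+1}}\|g\|_{Y^s}^2,\\
|(\cQ(g,g),g)_{Y^s}|&\le C\|g\|_{Y^s}^3,\\
|(\cQ(f,g),g)_{Y^0}|&\le C\|f\|_{Y^3}\|g\|_{Y^0}^2 .
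\end{aligned}
\end{equation}
Friedrichs mollifiers commute with $\cS$. Thus \eqref{Qest} and the classical energy method give a unique local solution in the class of Theorem \ref{thm2}, which continues as long as its $Y^s$ norm is bounded; compare \cite{GLLY}. The a priori estimate below is justified by the same regularization.

Let $\sigma_*=\sup_{j\in\mathbb Z}\sigma(j\eta_0)$. It is finite by Lemma \ref{lemgroup}(i). It is positive by assumption, since a solution $w$ of \eqref{pencil} gives the eigenfunction $w'$ of $\cA_\eta$. Lemmas \ref{lem1d} and \ref{lemgroup}(ii) show that $\sigma(0)\le0$. So there exist $j\ne0$ and a smooth eigenfunction $V$ of $\cA_{j\eta_0}$, with an eigenvalue $\la$ such that $\sigma:=\Re\la>\sigma_*/2$.

Put $v_1=\Re\big(e^{\la t+ij\eta_0y}V(x)\big)$. For $n\ge2$, define $v_n$ by
\[
\p_tv_n=\p_xv_n+\cS v_n+2\cQ(\phi,v_n)+\sum_{i+l=n}\cQ(v_i,v_l),\qquad v_n(0)=0 .
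\]
Each $v_n$ contains finitely many modes in $y$. Since $n\sigma>\sigma_*$ for $n\ge2$, Duhamel's formula and Lemma \ref{lemgroup}(iii) show by induction that
\[
\|v_n(t)\|_{Y^m}\le C_{n,m}\,e^{n\sigma t}\qquad\text{for all }n,\ m\text{ and }t\geq0 .
\]
Let $v^N=\sum_{n=1}^N\mu^nv_n$, and write $u=\phi+v^N+g$ with $g(0)=0$. Then
\[
g_t=g_x+\cS g+2\cQ(\phi+v^N,g)+\cQ(g,g)+E,
\]
where $\|E\|_{Y^s}\le C_N(\mu e^{\sigma t})^{N+1}$ as long as $\mu e^{\sigma t}\le1$. While $\|v^N\|_{Y^{s+1}}\le1$ and $\|g\|_{Y^s}\le1$, the estimates \eqref{Qest} give
\[
\frac d{dt}\|g\|_{Y^s}\le C_*\|g\|_{Y^s}+C_N(\mu e^{\sigma t})^{N+1},
\]
with $C_*$ independent of $N$. Fix $N\geq1$ so that $(N+1)\sigma>C_*$. Gronwall's inequality then yields
\[
\|g(t)\|_{Y^s}\le C_N'(\mu e^{\sigma t})^{N+1}.
\]

Choose $\kappa_1>0$ small and independent of $\mu$, and define $T$ by $\mu e^{\sigma T}=\kappa_1$. By continuity, both smallness conditions hold on $[0,T]$, and the solution exists on this interval. Let $\Pi_\perp$ be the orthogonal projection on the functions with zero mean in $y$. It annihilates every translate of $\phi$, while $\|\Pi_\perp v_1(t)\|_{L^2}=c_1e^{\sigma t}$ with $c_1>0$. Hence, for every $x_0$,
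\[
\|u(T)-\phi(\cdot-x_0)\|_{L^2}\ge\|\Pi_\perp u(T)\|_{L^2}\ge c_1\kappa_1-C\kappa_1^2\ge\tfrac12c_1\kappa_1,
\]
provided that $\kappa_1$ is small enough. Since $u(0)-\phi=\mu v_1(0)$, this proves Theorem \ref{thm2}. \qed

\end{document}
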